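\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\one}{\mathbf{1}}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{On the uniformization of stable manifolds\\ in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\maketitle

\begin{abstract}
We prove the Rosay--Rudin theorem in separable Hilbert space: the global stable manifold of a hyperbolic fixed point of a holomorphic automorphism is biholomorphic to the stable subspace, with no further condition on the spectrum. The proof covers all the spaces $\ell_p$, $1\leq p<\infty$, and $c_0$, and also the real smooth and real analytic categories. For general real Banach spaces the conclusion is false: we construct a quadratic automorphism whose stable manifold is not $C^2$ diffeomorphic to any Banach space.
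\end{abstract}

\bigskip

\centerline{AMS Subject Classification: 37D10, 32H50, 46G20, 46B26, 58B10.}

\bigskip

Let $f$ be a diffeomorphism of a Banach manifold $M$, and let $x$ be a hyperbolic fixed point, with spectral splitting $T_xM=E^s\oplus E^u$. The points whose forward orbit tends to $x$ form an injectively immersed submanifold $W^s(x)$, which is tangent to $E^s$ and as regular as $f$. We always give it its intrinsic manifold structure, and we ask whether it is a copy of $E^s$.

For holomorphic maps in finite dimension the answer is yes, by a theorem of Rosay and Rudin \cite{rr88} (see also Sternberg \cite{ste57}). Bedford's extension of the question to hyperbolic sets is treated in \cite{jv02,am14,bv24}, again in finite dimension. The real Banach case was studied by Abbondandolo and Majer \cite{am06}. They proved that there is always a homeomorphism $W^s(x)\rightarrow E^s$ which is locally Lipschitz together with its inverse. In the classes $C^\infty$ and $C^\omega$ they obtained a diffeomorphism when $E^s$ has a bounded self-map $\varphi$ of that class with $\varphi(0)=0$ and $D\varphi(0)=I$, a substitute for cut-off functions which goes back to Atkin \cite{atk01} (see also \cite{br18}). They left the general case open, and pointed to $\ell_1$ as a space for which their condition was undecided.

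Neither method applies to complex Hilbert space. The map $\varphi$ is excluded by Liouville's theorem. The proof of Rosay and Rudin uses triangular normal forms, which come from the decomposition of the spectrum according to the modulus, while the spectrum of a Hilbert space operator can be an arbitrarily wide annulus. Our main result is the following.

\begin{introthm}
\label{main}
Let $E$ be the real or complex space $\ell_p$, $1\leq p<\infty$, or $c_0$. Let $f$ be a diffeomorphism of a manifold $M$ modeled on $E$, where $M$ and $f$ are of class $C^\infty$ or $C^\omega$ in the real case, and holomorphic in the complex case. Then for every hyperbolic fixed point $x$ there is a diffeomorphism $\phi:W^s(x)\rightarrow E^s$ of the same class.

One can choose $\phi$ so that $g=\phi\circ f\circ\phi^{-1}$ and $g^{-1}$ are power series with infinite radius of convergence, and $g^n\rightarrow 0$ uniformly on bounded sets.
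\end{introthm}

In particular, the basin of an attracting fixed point of a holomorphic automorphism of $\ell_2$ is biholomorphic to $\ell_2$.

Here is an outline of the proof. We may assume that $W^s(x)$ is the basin $\Omega\subset E$ of an automorphism with differential $T$ at $0$. It is enough to move any bounded set well inside $\Omega$ by an automorphism of $E$ which is close to the identity on a fixed ball. A truncation argument of Forn{\ae}ss and Wold \cite{fw16} does this by a map which need not be injective. If $\Omega$ is a product $\Omega'\times E$, the second factor can store the information lost by that map, and injectivity is restored. In general we have no such splitting. But an approximate eigenspace of $T$, at an innermost point of the essential spectrum, gives one for arbitrarily small perturbations of $f$. The estimates do not depend on the perturbation, and each of them involves finitely many iterates, so they pass to $f$.

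The second result shows that in the real case some hypothesis on the space is necessary, even for polynomial maps. We say that a map is of class $C^{1+}$ if it is $C^1$ and its differential is locally uniformly continuous. This class contains the $C^2$ maps, and is closed under composition and under inversion of diffeomorphisms.

\begin{introthm}
\label{counter}
There are a real Banach space and a polynomial automorphism of it, of degree two and with inverse of degree two, having $0$ as a hyperbolic fixed point, such that no $C^{1+}$ diffeomorphism maps $W^s(0)$ onto a Banach space.
\end{introthm}

So a single example answers the question of \cite{am06} negatively in every class $C^k$, $2\leq k\leq\omega$, and the Lipschitz regularity obtained there cannot be raised to $C^{1,\alpha}$ for any $\alpha>0$. The space is built so that each of its $C^{1+}$ diffeomorphisms fixing $0$ induces an invertible entire series in a free non-associative algebra. Such series are too rigid to carry a resonance.

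The space of Theorem \ref{counter} is real and not separable. We do not settle the holomorphic question for arbitrary Banach spaces, nor the question in the class $C^1$.

\section{Notations and preliminary facts}
\label{prel}

In sections \ref{prel}--\ref{proofmain}, Banach spaces are complex unless otherwise stated. The closed ball of radius $r$ about $0$ in $E$ is $E(r)$, products carry the maximum norm, and $\rho$ is the spectral radius.

\paragraph{Entire maps.}
A map between Banach spaces will be called {\em entire} if it is holomorphic and bounded on bounded sets. By the Cauchy estimates it is then Lipschitz on bounded sets. We denote by $\Aut(E)$ the group of the bijections of $E$ which are entire together with their inverse, and we call its elements {\em automorphisms}.

\paragraph{Real maps and diagonal maps.}
On the complexification of a real space, a map is {\em real} if it commutes with conjugation. On the space $\ell_\infty(E)$ of bounded $E$-valued sequences, a map is {\em diagonal} if it has the form $(x_j)\mapsto(g_j(x_j))$. All the maps constructed in sections \ref{prel} and \ref{engulf} and in Lemma \ref{split} are obtained from the data by real linear combinations, compositions, inversions, differentials, Taylor truncations, exponentials and limits. Therefore these results remain true if all the maps in their hypotheses and conclusions, including the linear isomorphisms and the maps in Definition \ref{defeng}, are required to be real, or diagonal, or both. The diagonal versions will give us estimates which are uniform in a parameter $j$.

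\paragraph{Attracted sets.}
A germ at $0$, or an automorphism, $f$ is {\em attracting} if $f(0)=0$ and $T=Df(0)$ is invertible with $\rho(T)<1$. Let
\begin{equation}
\label{ab}
0<a<1/\rho(T^{-1}),\qquad \rho(T)<b<1.
\end{equation}
In a suitable equivalent norm $\|T\|<b$ and $\|T^{-1}\|<1/a$ (see \cite[section 3]{am06}). In that norm, for $r$ small,
\begin{equation}
\label{local}
|f(x)|\leq b|x|,\qquad |f^{-1}(x)-f^{-1}(y)|\leq |x-y|/a\qquad\forall x,y\in E(2r).
\end{equation}

Let $f$ be an attracting automorphism. A set $K$ is {\em attracted} by $f$ if $f^n\rightarrow0$ uniformly on $K$, or equivalently if $K\subset f^{-n}(E(r))$ for some $n$. Such a set is bounded, and $K+E(\delta)$ is still attracted for some $\delta>0$, because the iterates of $f$ are Lipschitz on bounded sets. The union of the attracted sets is the {\em basin} of $f$. If all bounded sets are attracted, $f$ is a {\em global contraction}.

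\begin{lem}
\label{shadow}
Let $K$ be attracted by $f$, and let $a,b$ satisfy (\ref{ab}). There is $C>0$ such that for all $x\in K$ and $n\geq0$ we have $|f^n(x)|\leq Cb^n$ and
\[
|y-f^n(x)|\leq a^n/C\quad\Longrightarrow\quad |f^{-n}(y)-x|\leq Ca^{-n}|y-f^n(x)|.
\]
\end{lem}

\begin{proof}
We may assume (\ref{local}). If $x\in E(r)$ and $|y-f^n(x)|\leq ra^n$, induction on $j\leq n$ gives $|f^{-j}(y)-f^{n-j}(x)|\leq a^{-j}|y-f^n(x)|\leq r$. This settles the case $K=E(r)$. In general $f^m(K)\subset E(r)$ for some $m$, and $f^{-1},\dots,f^{-m}$ are Lipschitz on bounded sets.
\end{proof}

\paragraph{Local conjugacies.}
An attracting germ of class $C^\infty$ or $C^\omega$ on a real Banach space is conjugate, in the same class, to its Taylor polynomial of order $m\geq1$ as soon as
\begin{equation}
\label{order}
\rho(T)^{m+1}\rho(T^{-1})<1
\end{equation}
(see \cite{cfl03} and \cite[section 4]{am06}). In the holomorphic case we need the usual formula for the conjugacy.

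\begin{lem}
\label{conj}
Let $f,g$ be attracting holomorphic germs with the same Taylor polynomial of order $m$, where $m$ satisfies (\ref{order}). On some ball the maps $h_n=f^{-n}\circ g^n$ satisfy $|h_n(x)|\leq C|x|$ and converge uniformly. The limit $h$ satisfies $Dh(0)=I$ and $f\circ h=h\circ g$.
\end{lem}

\begin{proof}
Choose $a,b$ in (\ref{ab}) with $q=b^{m+1}/a<1$. Take the norm and $r$ so that (\ref{local}) holds for $f$ and $g$, $|h_1(x)-x|\leq c|x|^{m+1}$ on $E(r)$, and $cr^m\leq1-q$. Since $h_{n+1}=f^{-1}\circ h_n\circ g$, induction gives $|h_n(x)|\leq2|x|$ and $|h_{n+1}(x)-h_n(x)|\leq cq^n|x|^{m+1}$ on $E(r)$.
\end{proof}

\paragraph{Jets of automorphisms.}
The next lemma adapts the shears and overshears of Anders\'en and Lempert \cite{al92}.

\begin{lem}
\label{jets}
Assume that $E$ is isomorphic to $E\times E$. Let $f$ be a holomorphic germ with $f(0)=0$ and $Df(0)$ invertible. For every $m$, some automorphism of $E$ has the same Taylor polynomial of order $m$ as $f$.
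\end{lem}

\begin{proof}
By induction on the order, it suffices to find an automorphism of the form $z+P(z)+O(|z|^{d+1})$ for each homogeneous polynomial $P:E\rightarrow E$ of degree $d\geq2$. Composition shows that the set of the $P$ for which this is possible is closed under sums.

Write $E\cong E^{d+2}$. By multilinearity, $P$ is a finite sum of polynomials each of which takes values in one factor and depends on at most $d$ factors. Each of them misses a factor altogether. Since $E^{d+1}\cong E$, we may assume that $P(x,y)=(R(x),0)$ on $E\times E$. For real $t\neq0$ set
\[
P_t(x,y)=\bigl(R(x+ty),\,-R(x+ty)/t\bigr).
\]
For real $c$ the map $\id+cP_t$ preserves $x+ty$, so it is an automorphism, with inverse $\id-cP_t$. Now $P_t$ is a Laurent polynomial in $t$, so its constant coefficient $(R(x),-DR(x)y)$ is a real linear combination of finitely many $P_t$. The remaining term $(0,DR(x)y)$ is realized by the automorphism $(x,y)\mapsto(x,e^{DR(x)}y)$.
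\end{proof}

\section{Engulfing automorphisms}
\label{engulf}

\paragraph{A criterion for the basin to be a copy of the space.}

\begin{defn}
\label{defeng}
An attracting automorphism $f$ is {\em engulfing} if there is $s>0$ with the following property: for every $\epsilon>0$ and every bounded set $L$, there is $\alpha\in\Aut(E)$ such that $|\alpha-\id|\leq\epsilon$ on $E(s)$ and $\alpha(L)$ is attracted by $f$.
\end{defn}

This notion is invariant under conjugacy by automorphisms fixing $0$. The ball $E(s)$ can be replaced by any attracted set $K$: if $f^n(K)\subset E(s)$, apply the definition to $f^n(L)$ and use $f^{-n}\circ\alpha\circ f^n$.

We may also require $|\alpha^{-1}-\id|\leq\epsilon$ on $K$. Indeed, let $K+E(2\delta)$ be attracted, and let $|\alpha-\id|\leq\epsilon\leq\delta/2$ on this set. By the Cauchy estimates, for $y\in K$ the map $x\mapsto y+x-\alpha(x)$ is a contraction of $y+E(\delta)$ into $y+E(\epsilon)$, and its fixed point is $\alpha^{-1}(y)$.

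The proof of the following criterion is an infinite composition, of the kind used in the construction of Fatou--Bieberbach maps \cite{de86,rr88}.

\begin{prop}
\label{crit}
The germ at $0$ of an engulfing automorphism is holomorphically conjugate to the germ of a global contraction.
\end{prop}

\begin{proof}
Let $\Omega$ be the basin of $f$ and let $E(r)$ be attracted. Starting from $\Psi_0=\id$, we construct automorphisms $\Psi_j$ and numbers $0<\delta_j\leq1$ such that $\Psi_j(E(j))+E(\delta_j)$ is attracted. Given $\Psi_{j-1}$, the set
\[
K_j=f^{-j}(E(r))\cup\Psi_{j-1}(E(j-1))
\]
is attracted. Choose $\alpha_j$ which maps $\Psi_{j-1}(E(j))$ onto an attracted set, with $\alpha_j^{\pm1}$ so close to the identity on $K_j$ that $\Psi_j=\alpha_j\circ\Psi_{j-1}$ satisfies
\[
|\Psi_j-\Psi_{j-1}|\leq2^{-j}\min_{i<j}\delta_i\ \mbox{ on }E(j-1),\qquad
|\Psi_j^{-1}-\Psi_{j-1}^{-1}|\leq2^{-j}\ \mbox{ on }K_j.
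\]
Then $\Psi_j$ converges uniformly on bounded sets to an entire map $\Psi$, and $\Psi(E(j))$ is contained in the attracted set $\Psi_j(E(j))+E(\delta_j)$. Every attracted set lies in $K_j$ for all large $j$. So $\Psi_j^{-1}$ converges uniformly on attracted sets to a holomorphic map $\Phi:\Omega\rightarrow E$, which is bounded on them. Both sequences converge locally uniformly, hence $\Phi\circ\Psi=\id_E$ and $\Psi\circ\Phi=\id_\Omega$. After a translation, $\Phi(0)=0$. Then $\Phi\circ f\circ\Psi$ is an automorphism, and its iterates $\Phi\circ f^n\circ\Psi$ tend to $0$ uniformly on bounded sets.
\end{proof}

\begin{lem}
\label{finite}
Let $f,g\in\Aut(E)$ satisfy the hypotheses of Lemma \ref{conj}. If $g$ is engulfing, so is $f$.
\end{lem}

\begin{proof}
Choose $r$ such that the automorphisms $h_n=f^{-n}\circ g^n$ converge uniformly on $E(2r)$, and $g$ satisfies Definition \ref{defeng} with the ball $E(r)$. By Lemma \ref{conj}, with $f$ and $g$ exchanged, there is $s>0$ such that $h_j^{-1}(E(s))\subset E(r)$ for all $j$.

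Given $\epsilon$ and $L$, fix $j$ such that $|h_n-h_j|\leq\epsilon$ on $E(2r)$ for all $n\geq j$. Choose $\beta\in\Aut(E)$ such that $\beta(h_j^{-1}(L))$ is attracted by $g$, and such that $|\beta|\leq2r$ and $|h_j\circ\beta-h_j|\leq\epsilon$ on $E(r)$. For $n\geq j$, the map $\alpha=h_n\circ\beta\circ h_j^{-1}$ satisfies $|\alpha-\id|\leq2\epsilon$ on $E(s)$. For $n$ large, $f^n(\alpha(L))=g^n(\beta(h_j^{-1}(L)))$ lies in a ball attracted by $f$.
\end{proof}

\paragraph{Engulfing by non-injective maps.}
The following lemma holds in every Banach space. Its proof is the truncation argument by which Forn{\ae}ss and Wold \cite{fw16} obtain the Oka property for uniformly attracting basins in $\C^n$.

\begin{lem}
\label{oka}
Let $g$ be an attracting automorphism of $E$, and let $E(2s)$ be attracted. For all $R,\epsilon>0$ there is an entire map $p:E\rightarrow E$ such that $|p-\id|\leq\epsilon$ on $E(s)$ and $p(E(R))$ is attracted.
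\end{lem}

\begin{proof}
Take $a,b$ as in (\ref{ab}), an integer $d$ with $2^{-d}\leq a$, and $\theta>1$ with $b\theta^d<1$. We claim that if $p$ is entire and $p(E(t))$ is attracted, then $p$ is a uniform limit on $E(t/2)$ of entire maps $p_n$ such that $p_n(E(\theta t))$ is attracted. Since $\theta$ does not depend on $p$ or $t$, the lemma follows by applying the claim finitely many times, starting from $p=\id$ and $t=2s$.

Let $C$ be given by Lemma \ref{shadow} for $p(E(t))$, and let $P_n$ be the Taylor polynomial of order $dn$ of $g^n\circ p$. Each homogeneous term of $g^n\circ p$ is bounded by $Cb^n$ on $E(t)$. Hence
\[
|P_n-g^n\circ p|\leq Cb^n2^{-dn}\leq Cb^na^n\ \mbox{ on }E(t/2),\qquad
|P_n|\leq C(dn+1)(b\theta^d)^n\ \mbox{ on }E(\theta t).
\]
Set $p_n=g^{-n}\circ P_n$. For $n$ large, the first estimate and Lemma \ref{shadow} give $|p_n-p|\leq C^2b^n$ on $E(t/2)$, and the second shows that $p_n(E(\theta t))$ is attracted.
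\end{proof}

\paragraph{Skew products.}
By a {\em skew product} we mean an attracting automorphism of $X\times V$ of the form
\begin{equation}
\label{skew}
(x,v)\mapsto\bigl(g(x),\,Av+r(x)\bigr),
\end{equation}
where $g\in\Aut(X)$ is attracting, $A$ is an invertible operator with $\rho(A)<1$, and $r$ is a polynomial with $r(0)=0$. The second component of its $n$-th iterate is $A^nv+\sum_{i<n}A^{n-1-i}r(g^i(x))$. Therefore it attracts $K\times L$ whenever $K$ is attracted by $g$ and $L$ is bounded. In particular, it is a global contraction if $g$ is.

\begin{prop}
\label{store}
Every skew product on $E\times E$ is engulfing.
\end{prop}

\begin{proof}
Let $E(8s)$ be attracted by $g$, and let $R\geq1$ and $0<\epsilon\leq s/2$. By Lemma \ref{oka} there is an entire map $p=\id+e$ such that $|e|\leq\epsilon$ on $E(4s)$ and $p(E(R+1))$ is attracted. On $E(3s)$ the map $e$ has Lipschitz constant at most $\epsilon/s\leq1/2$. By the contraction principle, $p$ has a right inverse $q_0:E(2s)\rightarrow E(3s)$, which is holomorphic in the interior.

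Now choose $0<\eta\leq1/R$ such that $p(E(R+1))+E(\eta R)$ is attracted by $g$. Then choose a Taylor polynomial $q$ of $q_0$ such that $|q-q_0|\leq\eta\epsilon$ on $E(3s/2)$. Define $\alpha(x,v)=(x',v')$ by
\[
u=x+\eta v,\qquad x'=x+e(u),\qquad v'=\frac{u-q(x')}{\eta}.
\]
Each of the steps $(x,v)\mapsto(x,u)\mapsto(x',u)\mapsto(x',v')$ is an automorphism, hence so is $\alpha$.

If $|x|,|v|\leq R$, then $x'=p(u)-\eta v$ belongs to $p(E(R+1))+E(\eta R)$, and $v'$ stays bounded. So $\alpha$ maps the ball of radius $R$ onto an attracted set.

If $|x|,|v|\leq s$, then $|u|\leq2s$, $|x'-x|\leq\epsilon$ and $|x'|\leq3s/2$. The point $u'=q_0(x')$ satisfies $u'+e(u')=x'$, that is,
\[
u-u'=\eta v+e(u')-e(u).
\]
This gives first $|u-u'|\leq2\eta s$, and then $|u-u'-\eta v|\leq2\eta\epsilon$. Since $|q(x')-u'|\leq\eta\epsilon$, we get $|v'-v|\leq3\epsilon$.
\end{proof}

\section{Proof of the uniformization theorem}
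\label{proofmain}

\paragraph{Splitting off a fast subspace.}
The next lemma needs no spectral gap. It is enough that the invariant subspace be contracted at nearly the fastest rate.

\begin{lem}
\label{split}
Let $f$ be an attracting holomorphic germ on $X\times V$ whose differential satisfies $T(0,v)=(0,Av)$, where $A$ is invertible and
\begin{equation}
\label{fast}
\rho(A)\,\rho(T)\,\rho(T^{-1})<1.
\end{equation}
For every $m$ there are polynomials $h,g,r$ vanishing at $0$, with $Dh(0)=I$ and $g$ attracting, such that
\[
h\circ f\circ h^{-1}(x,v)=\bigl(g(x),Av+r(x)\bigr)+O(|(x,v)|^{m+1}).
\]
\end{lem}

\begin{proof}
We make the term $P$ of degree $d$ independent of $v$, successively for $d=2,\dots,m$. On homogeneous polynomials of degree $d$ consider the operators
\[
\Theta H=T^{-1}\circ H\circ T,\qquad (\Pi H)(x,v)=H(x,v)-H(x,0).
\]
Conjugacy by $\id+H$ leaves the lower terms unchanged, and replaces $T^{-1}P$ by $T^{-1}P-(I-\Theta)H$. Since $0\times V$ is $T$-invariant, $\Theta$ preserves the kernel of the projection $\Pi$, so $\Pi\Theta\Pi=\Pi\Theta$. By the mean value theorem,
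\[
\|\Pi\Theta^nH\|\leq C_d\,\|T^{-n}\|\,\|T^n\|^{d-1}\|A^n\|\,\|H\|.
\]
By (\ref{fast}) the series $H=\sum_{n\geq0}\Pi\Theta^n(T^{-1}P)$ converges, and $\Pi(I-\Theta)H=\Pi(T^{-1}P)$, as required. Finally, $Dg(0)$ is the operator induced by $T$ on the quotient by $0\times V$. It is invertible because $T$ and $A$ are, and its spectral radius is at most $\rho(T)$.
\end{proof}

\paragraph{Approximately invariant fast subspaces.}
The following proposition is the main step, and it is not restricted to sequence spaces.

\begin{prop}
\label{approx}
Let $f$ be an attracting holomorphic germ on $E$, with differential $T$. Assume that there are an invertible operator $A$ on $E$ satisfying (\ref{fast}), and isomorphisms $J_j:E\times E\rightarrow E$, such that
\begin{equation}
\label{almost}
\sup_j\bigl(\|J_j\|+\|J_j^{-1}\|\bigr)<\infty,\qquad
\lim_{j\rightarrow\infty}\ \sup_{|v|\leq1}|TJ_j(0,v)-J_j(0,Av)|=0.
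\end{equation}
Then $f$ is holomorphically conjugate to the germ of a global contraction. If the data are real, so are the conjugacy and the contraction.
\end{prop}

\begin{proof}
By Lemmas \ref{jets} and \ref{conj} we may assume that $f\in\Aut(E)$. By Proposition \ref{crit} it suffices to prove that $f$ is engulfing. Define the operators $T_j$ by
\[
T_jJ_j(x,v)=TJ_j(x,0)+J_j(0,Av).
\]
Then $T_j\rightarrow T$ in norm. Let $\mathbf{E}=\ell_\infty(E)$. After discarding finitely many indices, the diagonal operator $\mathbf{T}=(T_j)$ is as close as we wish to $(T,T,\dots)$, which has the same spectrum as $T$. By upper semicontinuity of the spectral radius, we may assume that $\mathbf{T}$ is invertible, $\rho(\mathbf{T})<1$, and $\rho(A)\rho(\mathbf{T})\rho(\mathbf{T}^{-1})<1$.

Set $f_j=T_jT^{-1}f$. Then $\mathbf{f}=(f_j)$ is a diagonal attracting automorphism of $\mathbf{E}$, with differential $\mathbf{T}$. If we identify $\mathbf{E}$ with $\mathbf{E}\times\mathbf{E}$ by the diagonal isomorphism $(J_j)$, it satisfies the hypotheses of Lemma \ref{split}. Apply that lemma with $m$ satisfying (\ref{order}) for $\mathbf{T}$, and use Lemma \ref{jets} to replace the polynomials $h$ and $g$ by automorphisms. We find that a conjugate of $\mathbf{f}$ in $\Aut(\mathbf{E})$ agrees up to order $m$ with a skew product on $\mathbf{E}\times\mathbf{E}$. By Proposition \ref{store} and Lemma \ref{finite}, $\mathbf{f}$ is engulfing. All this takes place in the class of diagonal maps.

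So there is $s>0$, which we take so small that $E(s)$ is attracted by $f$, with the following property. For all $R,\epsilon>0$ there are $\alpha_j\in\Aut(E)$, and numbers $R'$ and $N$ {\em independent of $j$}, such that
\[
|\alpha_j-\id|\leq\epsilon\ \mbox{ on }E(s),\qquad
\alpha_j(E(R))\subset E(R'),\qquad
f_j^N(\alpha_j(E(R)))\subset E(s/2).
\]
As $j\rightarrow\infty$, $f_j^N$ tends to $f^N$ uniformly on $E(R')$. Hence $f^N(\alpha_j(E(R)))\subset E(s)$ for $j$ large, and $\alpha_j(E(R))$ is attracted by $f$.
\end{proof}

\paragraph{Operators on sequence spaces.}
Spectra of real operators are those of their complexifications. The essential spectrum of $T$ is the set of the $z$ for which $T-z$ is not Fredholm. For the Fredholm theory used below see \cite[IV, \S5]{kat76}.

\begin{lem}
\label{blocks}
Let $E$ be the real or complex space $\ell_p$, $1\leq p<\infty$, or $c_0$. Let $T$ be an invertible operator on $E$, and let $\lambda$ be a point of least modulus in its essential spectrum. Then there are an invertible operator $A$ on $E$ with $\rho(A)=|\lambda|$, and isomorphisms $J_j:E\times E\rightarrow E$, which satisfy (\ref{almost}).
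\end{lem}

\begin{proof}
The operator $T-\lambda$ is a limit of Fredholm operators and is not Fredholm. By the stability of the index it is not semi-Fredholm, so it is bounded below on no closed subspace of finite codimension. Hence there are complex unit vectors $u_n$, with finite and pairwise disjoint supports, such that $|(T-\lambda)u_n|\leq2^{-n}$.

If $E$ is complex, set $V=E$ and $\iota(\zeta)=\sum\zeta_nu_n$. If $E$ and $\lambda$ are real, do the same with real vectors $u_n$. If $E$ is real and $\lambda$ is not, let $V$ be the corresponding complex sequence space, which as a real space is isomorphic to $E$, and set $\iota(\zeta)=\sum\re(\zeta_nu_n)$. In this last case the identity
\[
\im\lambda\cdot\im(zu_n)=(\re\lambda-T)\,\re(zu_n)+\re\bigl(z(T-\lambda)u_n\bigr),\qquad z\in\C,
\]
shows that $|\re(zu_n)|\geq c|z|$ for some $c>0$, once finitely many $u_n$ are discarded.

In all cases $\iota:V\rightarrow E$ is an isomorphism onto its range. The range has a complement $Y$, because on the support of each $u_n$ we only have to project onto a subspace of dimension at most two, which can be done with norm at most $2$. Let $S_j,S_j':V\rightarrow V$ be the isometries which move the coordinates, in order, to the even places $n\geq2j$ and to the remaining places, respectively. Define $J_j:E\times V\rightarrow E$ by
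\[
J_j(y+\iota\zeta,v)=y+\iota(S_j'\zeta+S_jv),\qquad y\in Y,\quad \zeta,v\in V.
\]
These isomorphisms and their inverses are uniformly bounded, and $|TJ_j(0,v)-J_j(0,\lambda v)|\leq\sum_{n\geq2j}2^{-n}|v|$. It remains to identify $V$ with $E$, and to let $A$ be the multiplication by $\lambda$ on $V$.
\end{proof}

\begin{thm}
\label{germs}
Let $E$ be finite dimensional, or isomorphic to $\ell_p$, $1\leq p<\infty$, or to $c_0$. Every attracting holomorphic germ $f$ on $E$ is holomorphically conjugate to the germ of a global contraction. If $E$ is the complexification of a real space of this kind and $f$ is real, the conjugacy and the contraction can be taken real.
\end{thm}

\begin{proof}
Let $E$ be infinite dimensional, and let $\mu>0$ be the least modulus of the essential spectrum of $T=Df(0)$. For $|z|<\mu$ the operator $T-z$ is Fredholm, and it is invertible for $z=0$. So the spectrum meets the disc $\{|z|\leq\rho(T)\mu\}$ in finitely many points, which are isolated eigenvalues of finite algebraic multiplicity. We argue by induction on their number. If there are none, then $\mu\rho(T)\rho(T^{-1})<1$, and we conclude by Lemma \ref{blocks} and Proposition \ref{approx}.

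Otherwise, let $V$ be the finite dimensional spectral subspace of the eigenvalues of least modulus, and let $X$ be the complementary spectral subspace. It has finite codimension, so it is isomorphic to $E$. The operator $A=T|_V$ satisfies $\rho(A)\rho(T^{-1})=1$, hence (\ref{fast}). By Lemmas \ref{split} and \ref{conj}, $f$ is conjugate to a germ $(g(x),Av+r(x))$ with $Dg(0)=T|_X$. By the induction hypothesis, after a local change of the variable $x$, the map $g$ is a global contraction of $X$. Now $r$ is a holomorphic germ, and by Lemma \ref{conj} we may replace it by a Taylor polynomial. The resulting skew product is a global contraction.

If $E$ is finite dimensional, the second step alone gives a proof by induction on the dimension. If $f$ is real, then $V$ and $X$ are invariant under conjugation, and every step is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By a theorem of Pe{\l}czy\'nski \cite{pel60}, the complemented subspace $E^s$ is finite dimensional or isomorphic to $E$. In a chart, the restriction of $f$ to $W^s(x)$ gives an attracting germ on $E^s$. In the real case we conjugate it to a Taylor polynomial, which we complexify. By Theorem \ref{germs}, in all cases there are a chart $\psi$ of $W^s(x)$ at $x$, of the required class, and a global contraction $g$ (or its restriction to the real space), such that $\psi(x)=0$ and $\psi\circ f=g\circ\psi$ near $x$.

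We globalize as in \cite[section 4]{am06}. For $p\in W^s(x)$ and $\xi\in E^s$, the points
\[
\phi(p)=g^{-n}(\psi(f^n(p))),\qquad \chi(\xi)=f^{-n}(\psi^{-1}(g^n(\xi)))
\]
do not depend on $n$ when $n$ is large, and $n$ can be taken locally constant. The maps $\phi$ and $\chi$ are inverse to each other, they have the required class, and $\phi\circ f=g\circ\phi$.
\end{proof}

\section{A stable manifold which is not a Banach space}

This section is independent of the previous ones, and Banach spaces are real.

\paragraph{Free algebras.}
By an {\em algebra} we mean a Banach space with a bounded bilinear product $Q$ and an invertible operator $T$ such that $\|T\|\leq1/2$ and $\|T^{-1}\|\leq16$. No identities are imposed. Multiplying the norm by a constant, we can always achieve $\|Q\|\leq1$. A {\em homomorphism} is a bounded linear map which respects $T$ and $Q$.

The {\em words} in the generators $x_1,x_2,\dots$ are the expressions $T^lx_i$ and, recursively, $T^lQ(\tau,\tau')$, where $l\in\Z$ and $\tau,\tau'$ are words. The {\em degree} of a word is the number of occurrences of generators. Its {\em weight} is the product of the numbers $\max\{2^{-l},16^{-l}\}$ over all the exponents $l$ occurring in it. Let $F$ be the weighted $\ell_1$ space on the set of words. It is a separable algebra with $\|Q\|\leq1$. Given an algebra with $\|Q\|\leq1$ and elements $y_i$ of its unit ball, there is a unique homomorphism of $F$ into it such that $x_i\mapsto y_i$, and its norm is at most $1$. Let $F_n$ be the closed span of the words in $x_1,\dots,x_n$, with $F_0=0$, and write $x=x_1$.

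A {\em series} is a sequence $g=(g_n)_{n\geq1}$, where $g_n\in F_1$ is homogeneous of degree $n$. Substituting for $x$ an element $y$ of any algebra, we obtain a homogeneous polynomial $g_n(y)$, which is the diagonal of an $n$-linear map of norm at most $|g_n|\,\|Q\|^{n-1}$. We set $g(y)=\sum g_n(y)$. The series is {\em entire} if $\sum|g_n|t^n<\infty$ for all $t>0$. In this case it defines an analytic self-map of every algebra.

Let $\mathbb{A}=\{z\in\C\mid 1/16<|z|<1/2\}$. For $\lambda\in\mathbb{A}$, a {\em $\lambda$-algebra} is a complex Banach space in which $T$ is the multiplication by $\lambda$ and $Q$ is conjugate-linear in each variable.

\paragraph{Rigidity of invertible entire series.}
We shall modify a free product at high degrees, so as to make the square of $g(rx)$ vanish for a suitable $r$. The radius $r$ is chosen as in the Wiman--Valiron method \cite{hay74}.

\begin{prop}
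\label{rigid}
Let $g,h$ be entire series such that $h(g(tx))=tx$ in $F_1$ for all small real $t$. Then $g_n(y)=0$ for every $n\geq2$ and every element $y$ of every $\lambda$-algebra.
\end{prop}

\begin{proof}
By analyticity the identity holds for all real $t$. Applying homomorphisms, we get $h(g(y))=y$ in every algebra.

Fix $\lambda$. Call {\em trees} the words in $x$ whose exponents are all zero. In a $\lambda$-algebra, a word evaluates to the underlying tree times a product of powers of $\lambda$ and $\bar\lambda$, whose modulus is at most the weight. So there are complex numbers $a_\tau$ such that $g(y)=\sum_\tau a_\tau\tau(y)$ in every $\lambda$-algebra, the sum being over trees, and $A_n:=\sum_{\deg\tau=n}|a_\tau|\leq|g_n|$. The series $h$ has a similar expansion. Assume by contradiction that $A_n\neq0$ for some $n\geq2$.

\smallskip
{\em Choice of a radius.} We claim that there are $\nu\geq2$ and $r>0$ such that $\mu:=A_\nu r^\nu>0$ and
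\begin{equation}
\label{tail}
\sum_{n\geq2\nu}\frac{n}{\nu}\,K^{n/\nu}A_nr^n\leq\frac{\mu}{10},\qquad\mbox{where}\quad K=10\kappa^2,\quad\kappa=\frac1\mu\sum_{n\geq1}A_nr^n.
\end{equation}
If only finitely many $A_n$ are non-zero, let $\nu$ be the last such index. Otherwise let $\nu$ maximize $A_nR^ne^{-\sqrt n}$, so that $\nu\rightarrow\infty$ as $R\rightarrow\infty$, and set $r=Re^{-1/(2\sqrt\nu)}$. Then
\[
A_nr^n\leq\mu\exp\Bigl(-\frac{(\sqrt n-\sqrt\nu)^2}{2\sqrt\nu}\Bigr),
\]
which is at most $\mu e^{-n/(24\sqrt\nu)}$ when $n\geq2\nu$. For $\nu$ large it follows that $\kappa\leq3\nu$, and that $(n/\nu)K^{n/\nu}\leq(2K)^{n/\nu}\leq e^{n/(48\sqrt\nu)}$. Since $\sum_{n\geq2\nu}e^{-n/(48\sqrt\nu)}\rightarrow0$, (\ref{tail}) holds for $R$ large.

\smallskip
{\em A family of products.} Let $X$ be the complex $\ell_1$ space on the set of trees. It is a $\lambda$-algebra, $Q$ being extended from trees by conjugate-linearity, and $\|Q\|=1$. The vector $y_0=g(rx)\in X$ has norm $\kappa\mu$. Let $\ell$ be a complex-linear functional of norm $1$, vanishing on the trees of degree different from $\nu$, such that $\ell(y_0)=\mu$. For $y$ in the ball $Y=\{|y-y_0|\leq\mu/2\}$ set
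\[
\hat y=y/\ell(y),\qquad Q_y(u,v)=Q(u,v)-Q\bigl(\ell(u)\hat y,\ell(v)\hat y\bigr).
\]
Then $(X,Q_y)$ is a $\lambda$-algebra, and $Q_y(y,y)=0$. For $y,z\in Y$ we have $|\hat y|\leq3\kappa$ and $|\hat y-\hat z|\leq8\kappa|y-z|/\mu$, so
\[
\|Q_y\|\leq K,\qquad\|Q_y-Q_z\|\leq5K|y-z|/\mu.
\]
Let $\tau_y$ be the value of the tree $\tau$ at $x$ in $(X,Q_y)$. Call a product occurring in $\tau$ {\em heavy} if both its factors have degree at least $\nu$. By induction, a tree of degree less than $\nu$ evaluates to itself, and is killed by $\ell$. So $Q_y$ acts as $Q$ at every product which is not heavy. In particular, $\tau_y=\tau$ if $\deg\tau<2\nu$. Again by induction, a tree of degree $n\geq\nu$ has at most $n/\nu-1$ heavy products. Therefore
\[
|\tau_y|\leq K^{n/\nu},\qquad|\tau_y-\tau_z|\leq5\,\frac n\nu\,K^{n/\nu}\,\frac{|y-z|}{\mu}.
\]

By (\ref{tail}), the map $y\mapsto\sum_\tau a_\tau r^{\deg\tau}\tau_y$ sends $Y$ into itself, with Lipschitz constant at most $1/2$. Its fixed point $y$ satisfies $y=g(rx)$ in the algebra $(X,Q_y)$, so $h(y)=rx$ there. Since $Q_y(y,y)=0$, all trees of degree at least two vanish at $y$ in this algebra. Hence $rx=h(y)$ is a complex multiple of $y$. This is impossible, because $\ell(x)=0$ and $\ell(y)\neq0$.
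\end{proof}

\paragraph{Differentiable functions along $c_0$-sequences.}
The following fact is due to H\'ajek \cite{haj98}. We include the short proof.

\begin{lem}
\label{hajek}
Let $\varphi$ be a real function with uniformly continuous differential on the ball of radius $4$ of a Banach space. If $|u|\leq1$, and $|\sum t_nv_n|\leq2\max|t_n|$ for all finite real sequences $(t_n)$, then $\varphi(u+v_n)\rightarrow\varphi(u)$.
\end{lem}

\begin{proof}
Otherwise, up to a subsequence and a change of sign, $\varphi(u+v_n)-\varphi(u)>\epsilon>0$ for all $n\geq0$. Let $N=(2m)^m$, and let $\psi:[0,1]^{N+1}\rightarrow\R$ be the average of $\varphi(u+\sum_{n=0}^Nt_nv_n)$ over all permutations of the variables. Then $\psi(e_0)-\psi(0)>\epsilon$. As a map from the supremum norm to the $\ell_1$ norm, the gradient of $\psi$ has a bound $L$ and a modulus of continuity $\omega$ which do not depend on $m$.

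If $t$ is constant on a set of indices $B$, the corresponding partial derivatives at $t$ are equal, so they are bounded by $L/|B|$. If $A\subset B$ and $|A|\leq|B|/m$, adding $\one_A/m$ to $t$ therefore changes $\psi$ by at most $(L/m+\omega(1/m))/m$. Let $A_j=\{1,\dots,(2m)^{m-j}\}$. Starting from $e_0$, add successively $\one_{A_j}/m$, for $j=1,\dots,m$. Starting from $0$, add successively $\one_{A_j\cup\{0\}}/m$. The estimate applies at each step, and the two paths have the same end. So $\epsilon\leq2(L/m+\omega(1/m))$, which is false for $m$ large.
\end{proof}

\paragraph{The Banach space.}
The construction is a diagonalization over an almost disjoint family. Such diagonalizations were used to restrict the linear operators on $C(K)$ spaces by Ciesielski and Pol \cite{cp84} and by Koszmider and Laustsen \cite{kl21}. We need two standard facts \cite{ehmr84} about finite sets $K_\theta$ indexed by an uncountable set $S$. By the {\em $\Delta$-system lemma}, there is an uncountable set of indices on which the pairwise intersections of the $K_\theta$ all coincide. By the {\em free set lemma}, if $K_\theta\subset S\setminus\{\theta\}$, there is an uncountable $S_1\subset S$ which is disjoint from $K_\theta$ for every $\theta\in S_1$.

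Let $\Gamma$ be the set of finite sequences of real numbers, called {\em nodes}. For a node $s$, let $|s|$ be its length, $s\gamma$ its extension by $\gamma\in\R$, $[s]$ the set of nodes which begin with $s$, and $\one_s$ the characteristic function of $[s]$. A {\em simple function} is a finite sum
\[
w=\sum_s\one_s\,t_s:\Gamma\rightarrow F,\qquad t_s\in F_{|s|}.
\]
The nodes with $t_s\neq0$ are its {\em jumps}. A {\em test} $\theta$ consists of two nodes $p,q$, a homomorphism $\sigma:F\rightarrow F$ of norm at most $1$, and a simple function $w_\theta\neq0$ of supremum norm at most $1$. For $u:\Gamma\rightarrow F$ we put
\[
\pi_\theta u=u(p)-\sigma(u(q)).
\]
A set $S$ of tests is {\em admissible} if:
\begin{itemize}
\item[(a)] the functions $w_\theta$, $\theta\in S$, have pairwise disjoint supports;
\item[(b)] $\pi_\theta w_{\theta'}=0$ for all $\theta,\theta'\in S$;
\item[(c)] for each simple function $w$, $\pi_\theta w=0$ for all but finitely many $\theta\in S$.
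\end{itemize}
For an admissible set $D$, let $w_D=\sum_{\theta\in D}w_\theta$, the sum being pointwise.

\begin{lem}
\label{family}
There is a family $\mathcal{D}$ of countably infinite admissible sets, with finite pairwise intersections, such that:
\begin{enumerate}
\item if $D,D'\in\mathcal{D}$, then $\pi_\theta w_{D'}=0$ for all but finitely many $\theta\in D$;
\item every uncountable admissible set has a countable subset which contains uncountably many members of $\mathcal{D}$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof we identify $\Gamma$ with $\R$ by an arbitrary bijection. Let $N(\theta)$ be the finite set formed by the jumps of $w_\theta$ and the initial segments of $p$ and $q$, including $p$ and $q$. Then $\pi_\theta w=0$ for every simple $w$ with no jump in $N(\theta)$. If $s$ is a jump of $w$, then $s$ or its predecessor is in the support of $w$. So within an admissible set each node is a jump of at most two functions $w_\theta$.

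Let $S$ be uncountable and admissible. By the $\Delta$-system lemma, after shrinking $S$, each $N(\theta)$ is the disjoint union of a fixed set and a set $e(\theta)$, where the $e(\theta)$ are pairwise disjoint and have the same cardinality $m$. By the last remark $m\geq1$. Regard $e(\theta)$ as a point of $\R^m$, and take a countable $S'\subset S$ such that $e(S')$ is dense in $e(S)$. We call {\em candidates} the pairs $(S',e|_{S'})$ which arise in this way.

The set $e(S')$ has continuum many accumulation points no two of which have an entry in common. Indeed, the points of $e(S)$ which are condensation points of $e(S)$ form a non-empty set without isolated points, and distinct points of it have no common entry. So there is a Cantor scheme of closed cubes centered at such points, with diameters tending to $0$, in which points of different cubes of the same level have no common entry. Its branches give the required points.

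There are at most $\mathfrak{c}=2^{\aleph_0}$ candidates. List them along the ordinals $\xi<\mathfrak{c}$, each one $\mathfrak{c}$ times. At stage $\xi$, choose an accumulation point $a_\xi$ of $e(S')$ having no entry in common with the earlier points $a_\eta$. Then choose an infinite $D_\xi\subset S'$ along which $e(\theta)\rightarrow a_\xi$. The set $N_\xi=\bigcup_{\theta\in D_\xi}N(\theta)$ is bounded in $\R$ and accumulates only at the entries of $a_\xi$. So for $\xi\neq\eta$ the set $N_\xi\cap N_\eta$ is finite, and then so is $D_\xi\cap D_\eta$. Thus the family of the $D_\xi$ satisfies (ii).

If $D=D'$, (i) follows from (b). If $\xi\neq\eta$, only finitely many of the functions $w_{\theta'}$, $\theta'\in D_\eta$, have a jump in $N_\xi$. Their sum $w$ is simple, and $\pi_\theta w_{D_\eta}=\pi_\theta w$ for $\theta\in D_\xi$. So (i) follows from (c).
\end{proof}

We define
\[
E=\bigl\{u\in\ell_\infty(\Gamma,F)\bigm| (\pi_\theta u)_{\theta\in D}\in c_0(D,F)\ \ \forall D\in\mathcal{D}\bigr\}.
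\]
This closed subspace contains the simple functions and the functions $w_D$, $D\in\mathcal{D}$. It is an algebra under the pointwise operations, because $\pi_\theta$ commutes with $T^{\pm1}$ and
\[
\pi_\theta Q(u,v)=Q(\pi_\theta u,v(p))+Q(\sigma(u(q)),\pi_\theta v).
\]

\paragraph{Differentiable self-maps of $E$.}
In the next two lemmas, $P$ is a map from the ball of radius $4$ of $E$ into $E$, with uniformly continuous differential. We shall use repeatedly that countably many functionals of norm $1$ separate the points of $F$.

\begin{lem}
\label{key}
If $S$ is an uncountable admissible set, then $\pi_\theta P(w_\theta)=0$ for some $\theta\in S$.
\end{lem}

\begin{proof}
Otherwise, after shrinking $S$, there are $\ell\in F^*$ and $\epsilon>0$ such that the functions $\varphi_\theta=\ell\circ\pi_\theta\circ P$ satisfy $|\varphi_\theta(w_\theta)|>2\epsilon$ for all $\theta\in S$. Say that $D\in\mathcal{D}$ is {\em bad for $\theta$} if $\theta\in D\subset S$ and $|\varphi_\theta(w_D)|\leq\epsilon$.

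For each $\theta$ there is a finite set $K_\theta\subset S\setminus\{\theta\}$ which meets all but finitely many of the sets which are bad for $\theta$. If not, we could choose distinct bad sets $D_1,D_2,\dots$ such that $D_n$ is disjoint from $(D_i\cap D_j)\setminus\{\theta\}$ whenever $i<j<n$. Each test other than $\theta$ would lie in at most two of them. Then Lemma \ref{hajek}, with $u=w_\theta$ and $v_n=w_{D_n}-w_\theta$, would give $\varphi_\theta(w_{D_n})\rightarrow\varphi_\theta(w_\theta)$, which is false.

Let $S_1$ be given by the free set lemma, and let $S'\subset S_1$ be a countable set containing uncountably many members of $\mathcal{D}$. Only countably many of these are bad for some $\theta\in S'$. Any other one, $D$, satisfies $|\ell(\pi_\theta P(w_D))|>\epsilon$ for all $\theta\in D$. This contradicts $P(w_D)\in E$.
\end{proof}

For $n\geq0$ and $y$ in the unit ball of $F$, let $\sigma^n_y:F\rightarrow F$ be the homomorphism which fixes $x_1,\dots,x_n$, maps $x_{n+1}$ to $y$, and kills the other generators. For fixed $c$, the expansion of $c$ according to the degree in $x_{n+1}$ expresses $\sigma^n_y(c)$ as a power series in $y$, which converges uniformly on the unit ball.

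\begin{lem}
\label{form}
\begin{enumerate}
\item For every node $s$, of length $n$, there is $c\in F_{n+1}$ such that the following holds for all but countably many $\gamma\in\R$. If $w$ is simple, supported in $[s\gamma]$, and $|w|\leq1$, then
\[
P(w)(p)=\sigma^n_{w(p)}(c)\qquad\forall p\in[s\gamma].
\]
\item If $P(0)=0$, the following holds for all but countably many $\gamma$. If $w$ is simple, supported in $[\gamma]$, and $|w|\leq1$, then $P(w)$ is supported in $[\gamma]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $v_\delta=\one_{s\delta}\,x_{n+1}$. Since $F$ is separable, there is $c\in F$ every neighborhood of which contains $P(v_\delta)(s\delta)$ for uncountably many $\delta$. We prove the formula for this $c$. Its right-hand side does not change if we then delete from $c$ the words which are not in $F_{n+1}$.

Suppose that for uncountably many $\gamma$ the formula fails for some $w_\gamma$ and $p_\gamma$. Both sides are continuous in $w$. So, multiplying $w_\gamma$ by a number slightly less than $1$ and adding a small simple function $\one_{p_\gamma}t$, we may assume that the values $w_\gamma(p_\gamma)$ lie in a countable set. Hence there are $y\in F$, a functional $\ell$ of norm $1$, $\epsilon>0$, and an uncountable set $A$ such that, with $\sigma=\sigma^n_y$,
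\begin{equation}
\label{fail}
w_\gamma(p_\gamma)=y,\qquad\bigl|\ell\bigl(P(w_\gamma)(p_\gamma)-\sigma(c)\bigr)\bigr|>3\epsilon\qquad\forall\gamma\in A.
\end{equation}
Let $B$ be the uncountable set of the $\delta$ such that $|P(v_\delta)(s\delta)-c|<\epsilon$. Call $(\gamma,\delta)\in A\times B$ {\em good} if $\gamma\neq\delta$ and
\[
\bigl|\ell\bigl(P(w_\gamma+v_\delta)(p_\gamma)-P(w_\gamma)(p_\gamma)\bigr)\bigr|<\epsilon,\qquad
\bigl|\ell\sigma\bigl(P(w_\gamma+v_\delta)(s\delta)-P(v_\delta)(s\delta)\bigr)\bigr|<\epsilon.
\]
By Lemma \ref{hajek}, for each $\gamma$ the first inequality fails for only finitely many $\delta$, and for each $\delta$ the second fails for only finitely many $\gamma$. It follows that there is a good pair with both entries outside any given countable set. Indeed, take countably infinitely many $\gamma\in A$ outside it, then a further $\delta\in B$ outside it which satisfies the first inequality with all of them, and then one of them which satisfies the second. So a maximal family of pairwise disjoint good pairs is uncountable.

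To each pair of this family associate the test with $p=p_\gamma$, $q=s\delta$, the homomorphism $\sigma$, and the function $w_\gamma+v_\delta$. Properties (a) and (b) hold because the pairs are disjoint and $\sigma(x_{n+1})=y$. As for (c), consider $\one_{s'}t$ with $t\in F_{|s'|}$. If $s'$ is an initial segment of $s$, every test gives $t-\sigma(t)=0$. Otherwise this function vanishes at the two nodes of all tests but at most one. By Lemma \ref{key}, some good pair satisfies
\[
P(w_\gamma+v_\delta)(p_\gamma)=\sigma\bigl(P(w_\gamma+v_\delta)(s\delta)\bigr),
\]
and this contradicts (\ref{fail}).

(ii) Suppose that for uncountably many $\gamma$ there are a function $w_\gamma$ as in the statement and a node $p_\gamma\notin[\gamma]$ with $P(w_\gamma)(p_\gamma)\neq0$. By Lemma \ref{hajek}, for each node $q$ we have $P(w_\gamma)(q)=0$ for all but countably many $\gamma$. So we may assume that the $p_\gamma$ are distinct and have the same length. Consider the least length at which they have uncountably many different initial segments. Passing to an uncountable subfamily, we find a node $q$ and distinct numbers $\delta_\gamma$ such that $p_\gamma\in[q\delta_\gamma]$. We may also assume that $P(w_\gamma)(q)=0$ for all $\gamma$ and, by the free set lemma, that $p_\gamma\notin[\gamma']$ for all $\gamma,\gamma'$ in the family.

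Consider the tests $(p_\gamma,q,\id,w_\gamma)$. Property (a) is clear, (b) holds because every $w_{\gamma'}$ vanishes at $p_\gamma$ and $q$, and (c) is checked as above. Lemma \ref{key} gives $P(w_\gamma)(p_\gamma)=P(w_\gamma)(q)=0$ for some $\gamma$, a contradiction.
\end{proof}

\begin{prop}
\label{series}
Let $g$ be a $C^{1+}$ map from a neighborhood of $0$ in $E$ into $E$, with $g(0)=0$. There is a series $g^\flat$, with positive radius of convergence, such that for all but countably many $\gamma\in\R$
\begin{equation}
\label{flat}
g(\one_\gamma\,y)=\one_\gamma\,g^\flat(y)\qquad\mbox{for all small }y\in F_1.
\end{equation}
If $g$ is defined and of class $C^{1+}$ on the whole of $E$, then $g^\flat$ is entire.
\end{prop}

\begin{proof}
Apply both parts of Lemma \ref{form} to $P(w)=g(rw)$, with $r$ small and $s$ the empty node. If $c_n$ is the component of degree $n$ of $c\in F_1$, then (\ref{flat}) holds with $g^\flat_n=r^{-n}c_n$.

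Let $g$ be globally defined. Let $r(u)$ be the supremum of the numbers $r\leq1$ such that $Dg$ is uniformly continuous on the ball of radius $4r$ about $u$. This is a positive Lipschitz function on $E$. We define points $u_n\in E$ and nodes $s_n$ of length $n$, starting from $u_0=0$. Set $r_n=r(u_n)/2$, and apply Lemma \ref{form} (i) to $P(w)=g(u_n+r_nw)$ and to $s_n$. Let $c^{(n)}$ be the element it gives, and choose a non-exceptional $\gamma$, which for $n=0$ also satisfies (\ref{flat}). Put
\[
s_{n+1}=s_n\gamma,\qquad u_{n+1}=u_n+\frac{r_n}{2}\,\one_{s_{n+1}}x,\qquad G_n(t)=\sigma^n_{tx/r_n}(c^{(n)}).
\]
The curve $G_n$ is analytic for $|t|<r_n$. For $t$ small we have $G_0(t)=g^\flat(tx)$, and the formulas of steps $n+1$ and $n$ give
\[
G_{n+1}(t)=g\bigl(u_{n+1}+t\,\one_{s_{n+2}}x\bigr)(s_{n+2})=G_n(r_n/2+t).
\]
So $G_0$ continues to an analytic curve $G$ in $F$, defined for $0\leq t<\sum r_n/2$. This sum is infinite: otherwise $(u_n)$ would converge in $E$, while $r(u_n)\rightarrow0$.

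The component of degree $n$ of $G(t)$ is analytic in $t$ and equals $t^ng^\flat_n$ for $t$ small, hence for all $t\geq0$. Since $F$ is an $\ell_1$ space, $\sum t^n|g^\flat_n|=|G(t)|<\infty$.
\end{proof}

\paragraph{The resonance.}
We can now prove Theorem \ref{counter}.

\begin{proof}[Proof of Theorem \ref{counter}]
On $E\times E$ consider the map
\[
H(u,v)=\bigl(Tu+Q(u+v,u+v),\ 2v-2T^{-1}Q(u+v,u+v)\bigr).
\]
It is the composition of the linear map $T\times2I$ with a quadratic shear which preserves $u+v$, so its inverse is also quadratic. The origin is a hyperbolic fixed point, with stable subspace $E\times0$. The local stable manifold is an analytic graph over this subspace, tangent to it at $0$. In the coordinate $u$, the restriction of $H$ to it is therefore an analytic germ
\[
f(u)=Tu+Q(u,u)+O(|u|^3).
\]

Assume that $\Phi$ is a $C^{1+}$ diffeomorphism of $W^s(0)$ onto a Banach space. After composing with an affine isomorphism, we may assume that this space is $E$, and that the expression $\phi$ of $\Phi$ in the coordinate $u$ satisfies $\phi(0)=0$ and $D\phi(0)=I$. Then $g=\Phi\circ H\circ\Phi^{-1}$ is a $C^{1+}$ diffeomorphism of $E$, and $\phi\circ f=g\circ\phi$ near $0$.

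Choose $\gamma$ such that (\ref{flat}) holds for $f$, $\phi$, $g$ and $g^{-1}$. By Proposition \ref{series}, the series $g^\flat$ and $(g^{-1})^\flat$ satisfy the hypotheses of Proposition \ref{rigid}. Moreover, $\phi^\flat(f^\flat(tx))=g^\flat(\phi^\flat(tx))$ for $t$ small. The coefficients of $t$ give $g^\flat_1=Tx$, and those of $t^2$ give
\begin{equation}
\label{homol}
Q(x,x)+\phi^\flat_2(Tx)=T\phi^\flat_2(x)+g^\flat_2(x)\qquad\mbox{in }F_1.
\end{equation}
Write $\phi^\flat_2=\sum b_{lmn}T^lQ(T^mx,T^nx)$. By the choice of the weights,
\[
B(z,w)=\sum b_{lmn}\,z^lw^{m+n}
\]
is a holomorphic function on $\mathbb{A}\times\mathbb{A}$. For $\lambda\in\mathbb{A}$, evaluate (\ref{homol}) at the element $1$ of the $\lambda$-algebra $\C$ with product $Q(u,v)=\bar u\bar v$. The last term vanishes by Proposition \ref{rigid}, and we obtain
\[
1+\bar\lambda^2B(\lambda,\bar\lambda)=\lambda B(\lambda,\bar\lambda).
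\]
So the holomorphic function $(z-w^2)B(z,w)-1$ vanishes on the totally real surface $w=\bar z$. Hence it vanishes on the whole connected open set $\mathbb{A}\times\mathbb{A}$. But its value at $(z,w)=(1/9,1/3)$ is $-1$. This contradiction proves the theorem.
\end{proof}

\end{document}
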